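# A short proof of the Aru–Powell characterisation of the Gaussian free field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aru and Powell proved that a centred random distribution on the unit ball of $\mathbb R^d$ is a multiple of the Gaussian free field if it has the domain Markov property with scaling, finite fourth moments and zero boundary conditions. We give a short, elementary proof. The Markov property in one small ball gives the Gaussian integration by parts formula, which identifies the law and the covariance together. The proof uses only second moments, and it shows that the boundary hypothesis is redundant.

## 1. Statement and previous work

Let $\mathbb B\subset\mathbb R^d$ be the open unit ball, and let $G$ be the Green function of $-\Delta$ in $\mathbb B$ with zero boundary values. The *Gaussian free field* (GFF) is the centred Gaussian process indexed by $C_c^\infty(\mathbb R^d)$ with covariance
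$$\mathcal G(f,g)=\iint_{\mathbb B\times\mathbb B}f(x)G(x,y)g(y)\,dx\,dy .$$

Throughout, $h$ is a real random Schwartz distribution on $\mathbb R^d$ supported in $\overline{\mathbb B}$. Thus $(h,f)$ is defined for every $f\in C^\infty(\mathbb R^d)$, and depends only on the values of $f$ near $\overline{\mathbb B}$. We use the Markov property of Aru and Powell [1].

**(M) Domain Markov property with scaling.** For every ball $B=x+r\mathbb B\subseteq\mathbb B$ we can write $h=h_B+\varphi_B$, where $h_B$ and $\varphi_B$ are independent processes indexed by $C_c^\infty(\mathbb R^d)$, the restriction of $\varphi_B$ to $B$ is almost surely a harmonic function, and
$$\big((h_B,f)\big)_{f\in C_c^\infty(\mathbb R^d)}\ \overset{\text{law}}{=}\ \big(r^{1+d/2}\,(h,f(x+r\,\cdot))\big)_{f\in C_c^\infty(\mathbb R^d)}. \tag{1}$$

Formula (1) says that $h_B(x+r\,\cdot)$ has the law of $r^{1-d/2}h$. This is the scaling of the GFF, as spelled out in the footnote to the definition in [1].

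**Theorem A (Aru–Powell [1]).** *Let $d\ge2$. Suppose that $h$ satisfies* (M) *and the following two conditions.*

- **(F)** *$\mathbb E(h,f)=0$ and $\mathbb E[(h,f)^4]<\infty$ for all $f\in C_c^\infty(\mathbb R^d)$.*
- **(Z)** *$\mathbb E[(h,f_n)^2]\to0$ for every sequence of smooth functions $f_n\ge0$ such that $\sup_n\int f_n<\infty$, $\operatorname{dist}(0,\operatorname{supp}f_n)\to1$, and, for some constant $K$, $f_n(x)\le Kf_n(y)$ whenever $|x|=|y|<1$.*

*Then $h$ has the law of a constant multiple of the GFF.*

We prove the following stronger statement.

**Theorem 1.** *Let $d\ge1$. Suppose that $h$ satisfies* (M), *and that $\mathbb E(h,f)=0$ and $\mathbb E[(h,f)^2]<\infty$ for all $f\in C_c^\infty(\mathbb R^d)$. Then there is $c\ge0$ such that $((h,f))_{f\in C_c^\infty(\mathbb R^d)}$ has the law of $\sqrt c$ times the GFF.*

### Previous proofs

The first characterisation of this kind is due to Berestycki, Powell and Ray [4]. It concerns $d=2$ and assumes conformal invariance and fourth moments. In that setting they later reduced the moment assumption to order $1+\varepsilon$, with an adapted boundary condition [5].

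The proof of Theorem A in [1] first constructs and estimates the two- and four-point functions, and identifies the covariance by Bôcher's theorem. It then proves a Wick-type bound on the four-point function near the boundary. Gaussianity follows from Kolmogorov's criterion, the Gaussianity of continuous processes with independent increments, and an expansion in spherical harmonics.

Aru and Woessner [2] found a second approach. It works in general regular domains, with a weaker martingale-type decomposition in place of (M), and assumes uniform fourth moment bounds and zero boundary conditions. They resample the field in small balls at Poissonian times and prove that these dynamics converge to the stochastic heat equation.

### What is new

The proof below uses no correlation functions, spherical harmonics, auxiliary processes or dynamics. It never iterates (M), and does not need the decomposition in (M) to be unique. It also removes (Z) and lowers the moment assumption from four to two. The theorems of [2] and [5] have different hypotheses, and we do not claim to recover them.

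Besides basic facts about distributions, harmonic functions and characteristic functions, we use two textbook results.

- *Closed graph theorem:* a linear map between Fréchet spaces with closed graph is continuous [6, Theorem 2.15].
- *Weierstrass's theorem:* polynomials are dense in $C^\infty(\mathbb R^d)$, for locally uniform convergence of all derivatives [9, Chapter 15].

Recognising a Gaussian law from an integration by parts identity is Stein's idea [7], used here with characteristic functions as in Tikhomirov [8]. Shrinking the balls in order to treat covariance and Gaussianity together appears, in dynamical form, in [2]. The polynomial solution of the Dirichlet problem in Step 3 is classical [3, Chapter 5].

## 2. Proof of Theorem 1

Write $\|\cdot\|$ for the norm of $L^2(\mathbb P)$. If $f_n\to f$ in $C^\infty(\mathbb R^d)$, then $(h,f_n)\to(h,f)$ almost surely. Hence the linear map $f\mapsto(h,f)$ from $C^\infty(\mathbb R^d)$ to $L^2(\mathbb P)$ has closed graph, and so is continuous. That is, there are $C,k,R$ such that
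$$\|(h,f)\|\le C\max_{|\alpha|\le k}\ \sup_{|y|\le R}|\partial^\alpha f(y)|\qquad\text{for all }f\in C^\infty(\mathbb R^d). \tag{2}$$

Put $X(g)=(h,-\Delta g)$. Fix $\rho\in C_c^\infty(\mathbb B)$ with $\int\rho=1$, and set
$$Y=X(\rho),\qquad W=(h,1),\qquad c=\mathbb E[YW].$$

### Step 1. For $g\in C_c^\infty(\mathbb B)$, $X(g)$ is centred Gaussian with variance $c\int|\nabla g|^2$

We first prove the integration by parts formula
$$\mathbb E\big[X(g)\,e^{i(h,f)}\big]=ic\,\mathbb E\big[e^{i(h,f)}\big]\int fg,\qquad f,g\in C_c^\infty(\mathbb B). \tag{3}$$
Fix $f$ and call the left side $T(g)$. By (2), $T$ is a distribution. We compute its mollifications.

Let $B=x+r\mathbb B\subseteq\mathbb B$, and put
$$\rho_{x,r}=r^{-d}\rho\big((\cdot-x)/r\big),\qquad s=r^{1+d/2},\qquad Z=(h,f(x+r\,\cdot)).$$
Since $\rho_{x,r}\in C_c^\infty(B)$ and $\varphi_B$ is harmonic in $B$, we have $X(\rho_{x,r})=(h_B,-\Delta\rho_{x,r})$. Also $(\Delta\rho_{x,r})(x+r\,\cdot)=s^{-2}\Delta\rho$. So by (M), the pair $\big(X(\rho_{x,r}),(h_B,f)\big)$ is independent of $\varphi_B$ and has the law of $(Y/s,\,sZ)$. Using $\mathbb EY=0$, we obtain the exact identity
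$$T(\rho_{x,r})=\mathbb E\Big[Y\,\frac{e^{isZ}-1}{s}\Big]\ \mathbb E\big[e^{i(\varphi_B,f)}\big]. \tag{4}$$

Now let $r\to0$. By (2), $\|Z-f(x)W\|=O(r)$ uniformly in $x$. For real $z,w$ we have
$$\Big|\frac{e^{isz}-1}{s}-iw\Big|\le|z-w|+\min(2|w|,\,sw^2).$$
Take $z=Z$ and $w=f(x)W$. Since $f$ is bounded and $W\in L^2(\mathbb P)$, dominated convergence shows that $(e^{isZ}-1)/s\to if(x)W$ in $L^2(\mathbb P)$, uniformly in $x$. By Cauchy–Schwarz, the first factor in (4) tends uniformly to $icf(x)$. The second factor differs from $\mathbb E[e^{i(h,f)}]$ by at most $\mathbb E|(h_B,f)|=s\,\mathbb E|Z|=O(s)$. Therefore
$$T(\rho_{x,r})\longrightarrow ic\,\mathbb E\big[e^{i(h,f)}\big]f(x)$$
uniformly on compact subsets of $\mathbb B$. Since $\int g(x)\,T(\rho_{x,r})\,dx=T(g*\rho_{0,r})\to T(g)$, this proves (3).

Let $\phi(t)=\mathbb E[e^{itX(g)}]$. With $f=-t\Delta g$, formula (3) becomes
$$\phi'(t)=-ct\,\phi(t)\int|\nabla g|^2 .$$
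Hence $\phi(t)=\exp\big(-\tfrac12ct^2\int|\nabla g|^2\big)$. Taking any $g\ne0$ shows that $c\ge0$, because $|\phi|\le1$.

### Step 2. A variance bound across the boundary

We claim that
$$\|X(g)\|^2\le c\int_{\mathbb R^d}|\nabla g|^2\qquad\text{for all }g\in C_c^\infty(\mathbb R^d). \tag{5}$$
Choose $r\in(0,1)$ so small that $g_r=g(\cdot/r)$ belongs to $C_c^\infty(\mathbb B)$, and apply (M) with $B=r\mathbb B$. By (1), $(h_B,-\Delta g_r)$ has the law of $r^{d/2-1}X(g)$. Variances of independent summands add, so Step 1 gives
$$r^{d-2}\|X(g)\|^2=\operatorname{Var}\,(h_B,-\Delta g_r)\le\operatorname{Var}X(g_r)=c\int|\nabla g_r|^2=c\,r^{d-2}\int|\nabla g|^2 .$$
This is (5).

### Step 3. Inverting the Laplacian

First let $f$ be a polynomial of degree at most $m$. The linear map $q\mapsto-\Delta\big((1-|x|^2)q\big)$ sends the space of polynomials of degree at most $m$ to itself. It is injective by the maximum principle, hence surjective. So there is a polynomial $F$ with $-\Delta F=f$ and $F=0$ on $\partial\mathbb B$. In $\mathbb B$ we have $F=\int_{\mathbb B}G(\cdot,y)f(y)\,dy$, and therefore
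$$\int_{\mathbb B}|\nabla F|^2=\int_{\mathbb B}fF=\mathcal G(f,f).$$

We cut $F$ off just outside and just inside the sphere. Fix a smooth function $\theta$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. For $n\ge4$ set
$$F_n^{\pm}(x)=\theta\big(n(|x|-1)\mp2\big)\,F(x).$$
Then $F_n^+\in C_c^\infty(\mathbb R^d)$ equals $F$ near $\overline{\mathbb B}$, so $X(F_n^+)=(h,f)$. On the other hand $F_n^-\in C_c^\infty(\mathbb B)$.

Outside the shell $\{1-3/n\le|x|\le1+3/n\}$, both gradients $\nabla F_n^\pm$ equal $\mathbf 1_{\mathbb B}\nabla F$. In the shell they are bounded uniformly in $n$, because there $F=O(1/n)$ and the cutoffs have gradient $O(n)$. Hence
$$\nabla F_n^{\pm}\longrightarrow\mathbf 1_{\mathbb B}\nabla F\quad\text{in }L^2(\mathbb R^d).$$
By (5),
$$\|(h,f)-X(F_n^-)\|^2=\|X(F_n^+-F_n^-)\|^2\le c\int|\nabla F_n^+-\nabla F_n^-|^2\longrightarrow0 .$$
By Step 1, $X(F_n^-)$ is centred Gaussian with variance $c\int|\nabla F_n^-|^2\to c\,\mathcal G(f,f)$. Thus
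$$\mathbb E\big[e^{i(h,f)}\big]=\exp\big(-\tfrac c2\,\mathcal G(f,f)\big) \tag{6}$$
for every polynomial $f$.

Both sides of (6) are continuous on $C^\infty(\mathbb R^d)$, by (2) and because $G\in L^1(\mathbb B\times\mathbb B)$. By Weierstrass's theorem, (6) holds for all smooth $f$. Since $(h,f)$ is linear in $f$, this determines all finite-dimensional distributions, and they are those of $\sqrt c$ times the GFF. This proves Theorem 1, and hence Theorem A. $\qquad\blacksquare$

## 3. Two complements on the hypotheses

This section is not needed for the proof above.

### If (Z) is kept, finite variance is automatic

Aru and Powell expected that their moment assumption could be relaxed. In fact only the centring is needed.

**Corollary 2.** *Theorem A remains true if* (F) *is replaced by the condition that $\mathbb E(h,f)=0$ for all $f\in C_c^\infty(\mathbb R^d)$.*

*Proof.* By Theorem 1 it suffices to show that $(h,f)\in L^2(\mathbb P)$. We may assume that $f\in C_c^\infty(2\mathbb B)$ and $|f|\le1$.

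For $n\ge7$ choose $x_n$ with $|x_n|=1-3/n$, and put $f_n=f(n(\cdot-x_n))$. This function is supported in the annulus $\{1-5/n\le|y|\le1-1/n\}$. Choose a radial $\eta_n\in C_c^\infty(\mathbb B)$ with values in $[0,1]$, equal to $1$ on this annulus and to $0$ on $(1-6/n)\mathbb B$.

Both $2\eta_n$ and $2\eta_n+f_n$ lie between $\eta_n$ and $3\eta_n$, so (Z) applies to both sequences. Subtracting, we get $(h,f_n)\in L^2(\mathbb P)$ for large $n$.

If a sum of two independent random variables is square integrable, then so is each summand, by Fubini's theorem. Applying (M) with $B=x_n+n^{-1}\mathbb B$, we find that $(h_B,f_n)\in L^2(\mathbb P)$. By (1), this variable has the law of $n^{-1-d/2}(h,f)$. $\qquad\blacksquare$

### The exponent 2 in Theorem 1 is the smallest that works in all dimensions

Let $d\ge3$ and $\alpha=2d/(d+2)\in(1,2)$. Let $h$ be symmetric $\alpha$-stable white noise on $\mathbb B$, that is, the random distribution with
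$$\mathbb E\big[e^{i(h,f)}\big]=\exp\Big(-\int_{\mathbb B}|f|^\alpha\Big).$$
It is the sum of independent stable noises on $B$ and on $\mathbb B\setminus B$. The first satisfies (1), because $d/\alpha=1+d/2$. The second vanishes in $B$, so it is harmonic there.

Thus $h$ satisfies (M), is centred, and has moments of every order $p<\alpha$, but it is not Gaussian. Since $\alpha\to2$ as $d\to\infty$, no fixed $p<2$ can replace $2$ in Theorem 1.
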